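\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Flow}{\mathcal{F}\mathrm{low}}
\newcommand{\hFlow}{\widehat{\mathcal{F}\mathrm{low}}}
\newcommand{\Tw}{\mathrm{TwPsh}}
\newcommand{\hTw}{\widehat{\mathrm{TwPsh}}}
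\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PrSt}{\mathrm{Pr}^{\mathrm L}_{\mathrm{St}}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\bB}{\mathbb B}\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}\newcommand{\bI}{\mathbb I}
\newcommand{\bR}{\mathbb R}\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}\newcommand{\bW}{\mathbb W}
\newcommand{\bX}{\mathbb X}\newcommand{\bY}{\mathbb Y}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bfO}{\mathbf O}

\title{Products and Energy for Structured Flow Categories}
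\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenlund and Oldervoll identified locally finite flow categories structured by a functor $\mu\colon\cC\to U/O$ with $\mu$-twisted presheaves. We prove that the two are equivalent symmetric monoidally, where the product of flow categories corepresents flow multimodules. In particular, for a multiplicative tangential structure, the endomorphisms of the unit flow category form the Thom spectrum as an $\bE_\infty$-ring. We then replace local finiteness by Gromov compactness with respect to an arbitrary nonnegative energy. We identify the resulting $\infty$-category, together with its products, as a completion of twisted presheaves. In the presence of a Novikov parameter it consists of the complete twisted presheaves. In general it is not a full subcategory of twisted presheaves: there is a nonzero framed flow category all of whose Floer homotopy groups vanish.
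\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

A flow category records the critical points of a Floer problem and its compactified moduli spaces of trajectories. Abouzaid and Blumberg \cite{AB} organized flow categories and their bimodules into stable $\infty$-categories, and identified the framed one with spectra. Hedenlund and Oldervoll \cite{HO} allowed the tangential structure to be any functor $\mu\colon\cC\to U/O$. Their main theorem is a natural equivalence $\Flow(\cC)\simeq\Tw(\cC)$ with the $\infty$-category of $\mu$-twisted presheaves of spectra. Two features of Floer theory lie outside that theorem, and our aim is to include both.

The first is multiplication. Curves with several inputs give rise to \emph{flow multimodules}. These appear in work of Porcelli--Smith \cite{PS}, Asplund--Deshmukh--Pieloch \cite{ADP} and Bai--Xu \cite{BX}, and a symmetric monoidal structure on flow categories is announced in \cite{AB}. Blakey and Keenan \cite[\S1.3]{BK} regard the existence of this structure as essentially known. They formulate the expectation that it makes the endomorphisms of the unit equivalent to the Thom spectrum as an $\bE_\infty$-ring. The results of \cite{AB,HO} give an equivalence of $\bE_1$-rings, while \cite{BK} proves an $\bE_\infty$-statement for a different geometric model, built from sheaves with transfers.

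The second is energy. In \cite{HO} the union of all moduli spaces leaving a given object is compact, as in exact Floer theory. When the action is multivalued, only the part below each energy bound is compact. Flow categories with energy are part of the framework of \cite{AB}, but we know of no homotopy-theoretic description of their $\infty$-category, even in the framed case.

\subsection*{Main Results}

The slice $\Cat_{/(U/O)}$ is symmetric monoidal under product of $\infty$-categories and addition in $U/O$.

\begin{mainthm}\label{thm:A}
Flow multimodules make $\Flow$ a symmetric monoidal functor $\Cat_{/(U/O)}\to\PrSt$, and there is an equivalence of symmetric monoidal functors
\[
\Flow\simeq\Tw .
\]
\end{mainthm}

Fix a nonzero subgroup $\Gamma\subset\bR$, with the discrete topology, and let $\Gamma_+$ be its monoid of nonnegative elements. An \emph{energy} on $\cC$ is a functor $E\colon\cC\to B\Gamma_+$. We write $\hFlow(\cC)$ for the $\infty$-category of $\mu$-structured flow categories which are Gromov compact with respect to $E$.

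Let $\tC=\cC\times_{B\Gamma_+}(\Gamma,\le)$. Its objects are pairs $(c,a)$, and we call $a$ the \emph{action}. A morphism $(c,a)\to(c',a')$ is a morphism of $\cC$ of energy $a'-a$. Subscripts indicate full subcategories cut out by the action. Put
\[
\cR(\cC)=\lim_{\lambda\to\infty}\Tw(\tC_{\ge0})/\Tw(\tC_{\ge\lambda}),
\qquad
\hTw(\cC)=\cR(\cC)\otimes_{\cR(*)}\Sp .
\]
Here $\cR(*)$ is the $\infty$-category of $\Gamma_+$-graded spectra, which maps to $\Sp$ by direct sum. Thus $\hTw(\cC)$ is obtained from $\cR(\cC)$ by taking coinvariants for translation of the action.

\begin{mainthm}\label{thm:B}
There is an equivalence of lax symmetric monoidal functors $\Cat_{/(U/O\times B\Gamma_+)}\to\PrSt$
\[
\hFlow\simeq\hTw .
\]
\end{mainthm}

No hypothesis is placed on $\cC$, $\mu$ or $E$, and the case $E=0$ is Theorem~\ref{thm:A}. The answer simplifies when $E$ is a coCartesian fibration. We then write $T^\gamma\colon b\to\gamma b$ for the coCartesian morphism of energy $\gamma$, which plays the role of the Novikov parameter. A twisted presheaf $M$ is \emph{complete} if $\lim_{\gamma\to\infty}M(\gamma b)\simeq0$ for all $b$. Let $\one_b$ denote the flow category with the single object $b$ and no moduli spaces.

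\begin{mainthm}\label{thm:C}
If $E$ is a coCartesian fibration, then the Floer homotopy type
\[
\hFlow(\cC)\to\Tw(\cC),\qquad \bY\mapsto\map(\one_{(-)},\bY),
\]
is fully faithful, and its image consists of the complete twisted presheaves. For general $E$ it need not be conservative. This happens already for the framed structure on $\cC=B\{0,2,3,4,\dots\}$.
\end{mainthm}

We outline the proofs. Multimodules and their composites form a semi-simplicial space indexed by forests. We fill horns in it one moduli space at a time, using the Kan condition for Quinn's bordism spaces \cite{Qui}. The same induction produces identities and tensor products, so the $L$-blocks and conic degenerations of \cite{AB} are not needed.

For Theorem~\ref{thm:A} we map from twisted presheaves to flow categories. Cubes give a monoidal functor $b\mapsto\one_b$. Zero loci of maps into Thom spaces show that on virtual vector spaces this functor is the $J$-homomorphism, as an $\bE_\infty$-map. A universal property then gives the comparison functor. To see that it is an equivalence we use the Pontrjagin--Thom theorem of \cite{HO}. We do not compare its underlying equivalence with theirs.

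For Theorem~\ref{thm:B} we pass to the cover $\tC$, where a Gromov compact flow category is the limit of its truncations. The main point is that a flow category which vanishes on the cover is already zero, even when the positive energies accumulate at $0$.

\subsection*{Examples}

\begin{ex}
Let $\xi\colon G\to\bZ\times BO$ be a map of $\bE_\infty$-monoids and let $\cC=BG$. Theorem~\ref{thm:A} gives a symmetric monoidal equivalence
\[
\Flow(BG)\simeq\Mod_{M\xi},
\]
so $\End(\one)\simeq M\xi$ as $\bE_\infty$-rings. This proves the expectation of \cite{BK} for flow categories of manifolds. It covers $\bS$, $MO$, $MSpin$, $MU$ and $MUP$.
\end{ex}

\begin{ex}
For $\cC=BG\times B\Gamma_+$, the $\infty$-category $\hFlow(\cC)$ consists of the $T$-complete modules over $M\xi[\Gamma_+]$, with the completed tensor product. The endomorphisms of its unit form the $\bE_\infty$ Novikov ring $\lim_\gamma M\xi[\Gamma_+]/T^\gamma$.
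\end{ex}

\begin{ex}
Let $Y$ be a space with maps $Y\to U/O$ and $Y\to B\Gamma$. One may think of a space of paths between two Lagrangians, with its index map and the class of its action form. On $\cC=Y\times_{B\Gamma}B\Gamma_+$ the energy is a left fibration, so Theorem~\ref{thm:C} applies.
\end{ex}

All our moduli spaces are manifolds with corners. We do not treat bubbling or orbifolds, and we do not construct flow categories from analytic data.

\subsection*{Terminology and Notation}

We write $K=\Omega^\infty ko\simeq\bZ\times BO$, so that $BK=U/O$. We write $\cS$ and $\Cat$ for spaces and small $\infty$-categories, $\cP$ for presheaves of spaces, and $N$ for the nerve viewed as a semi-simplicial space. Mapping spaces are denoted $\Map$ and mapping spectra $\map$. We enlarge the universe when necessary.

\section{Preliminaries}

In this section we collect what we need about semi-simplicial spaces, manifolds with corners and twisted presheaves.

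\subsection{Presentations of $\infty$-categories}

Lifting problems are posed in the $\infty$-category of semi-simplicial spaces. A map is a \emph{trivial fibration} if it lifts against $\partial\Delta^n\subset\Delta^n$ for all $n\ge0$. Inner, left and right fibrations are defined by the usual horns. An edge is an \emph{equivalence} if, for $n\geq2$, every $\Lambda^n_0$ beginning with it and every $\Lambda^n_n$ ending with it can be filled. It is \emph{idempotent} if it forms all three faces of a $2$-simplex.

\begin{theorem}[{\cite{Old}, see \cite[\S1.8]{HO}}]\label{thm:old}
Consider the semi-simplicial spaces which have inner horn fillers and an idempotent equivalence at each vertex, together with the maps preserving idempotent equivalences. The nerve is a fully faithful functor from $\infty$-categories to these. It has a left adjoint, and the unit of the adjunction is a trivial fibration.
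\end{theorem}

We say that $X$ \emph{presents} $\cD$ if it is equipped with a trivial fibration $X\to N\cD$. By lifting horns and degenerate simplices, one sees that $X$ is then of the above kind, that its image under the left adjoint is $\cD$, and that its slices present the slices of $\cD$. A map of presentations induces a functor as soon as each vertex is the source of an equivalence $u$ which is sent to an equivalence. Indeed, an endomorphism $e$ represents the identity exactly when $ue\simeq u$.

\begin{definition}
Let $f\colon X\to Y$ be a map of presentations inducing $g\colon\cD\to\cE$. We call $f$ a \emph{fibration} if it is an inner fibration and $X_0\to Y_0\times_{\cE^\simeq}\cD^\simeq$ is surjective on components.
\end{definition}

A left or right fibration for which $g$ is conservative is a fibration, since edges can be lifted.

\begin{lem}\label{lem:fib}
If $f$ is a fibration, then $X\to Y'=Y\times_{N\cE}N\cD$ is a trivial fibration. Consequently, pullbacks along fibrations, wide pullbacks of fibrations, and limits of towers of fibrations present the corresponding limits of $\infty$-categories.
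\end{lem}

\begin{proof}
Inner horns in nerves have unique fillers, so $X\to Y'$ is an inner fibration. Both $X$ and $Y'$ present $\cD$. Suppose we are given $a\colon\partial\Delta^n\to X$ and a filler $y$ in $Y'$. The case $n=0$ holds by assumption. For $n\ge1$, let $\bar y$ be the image of $y$ in $N\cD$, and regard $\Delta^n$ as the face $d_1$ of $\Delta^{n+1}$. Extend $a$ to a map $\Lambda^{n+1}_1\to X$ over $s_0\bar y$. Together with $y$ this defines $\partial\Delta^{n+1}\to Y'$, which we fill over $s_0\bar y$. Now fill the inner horn in $X$ over this simplex. The face $d_1$ of the result solves the problem.

The second statement follows because trivial fibrations are closed under base change, products and inverse limits of towers.
\end{proof}

\subsection{Filling manifolds with corners}

A \emph{normal framing} of a manifold with corners is an inward pointing vector field along each boundary hypersurface, tangent to the other hypersurfaces. Normal framings pass to faces and products. All our manifolds carry one, and all inclusions of faces respect it.

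Let $S$ be a finite set. An \emph{$S$-ad} consists of compact manifolds with corners $M_A$ for $A\subset S$, and commuting embeddings $M_{A\cup s}\to M_A$. We require these to identify $\coprod_{s\notin A}M_{A\cup s}$ with the disjoint union of the boundary hypersurfaces of $M_A$. The following is the Kan condition for Quinn's bordism spaces.

\begin{lem}\label{lem:fill}
Let $s_0\in S$, and suppose that all the data of an $S$-ad are given except for $M_\emptyset$ and $M_{s_0}$. Let $Y$ be the union of the given manifolds. Then the $S$-ad can be completed in such a way that the inclusion $(Y,TM_\emptyset|_Y)\to(M_\emptyset,TM_\emptyset)$ has a retraction in $\cS_{/K}$.
\end{lem}

\begin{proof}
We treat each value of $\dim M_A+|A|$ separately. By descending induction on $A$, choose compatible collared neat embeddings $M_A\subset[0,\infty)^{S\setminus A}\times\bR^m$ with tubular neighborhoods, as in \cite{Lau}. Their normal bundles glue to a bundle $\nu$ on $Y$. The collapse maps glue to a pointed map
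\[
(L\times\bR^m)^+\to Y^\nu,\qquad L=\bigcup_{s\ne s_0}\{t_s=0\}\subset[0,\infty)^S .
\]
Both $L$ and $[0,\infty)^S$ have a factor $[0,\infty)$, so their one-point compactifications are contractible. Hence the map extends over $([0,\infty)^S\times\bR^m)^+$. Make the extension collared and transverse to the zero section, relative to $L\times\bR^m$.

The preimage $M_\emptyset$ of the zero section completes the ad. It comes with a map to $Y$, covered by a map from its normal bundle to $\nu$, and both restrict to the identity over $Y$. This is the retraction. Finally, the normal framings extend over $M_{s_0}$ and then over $M_\emptyset$ by partitions of unity, since their defining conditions are convex.
\end{proof}

\subsection{Twisted presheaves}\label{sec:tw}

Taking the fiber over the basepoint is a symmetric monoidal equivalence $\cC\mapsto\overline\cC$ from $\Cat_{/BK}$ to $K$-modules in $\Cat$. For $b,c\in\overline\cC$, the mapping space in $\cC$ becomes an object $\mu(b,c)$ of $\cS_{/K}=\cP(K)$. As in \cite{HO}, we normalize the action so that $\mu(\Sigma^Vb,\Sigma^Wc)=\mu(b,c)+W-V$.

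The $\cP(K)$-module $\cP(\overline\cC)$ is generated by the representables $h_b$. The internal mapping functor out of $h_b$ is $\cP(K)$-linear, preserves colimits, and sends $h_c$ to $\mu(b,c)$. So this module consists of the enriched presheaves on $\mu$. The Thom spectrum functor $\Th\colon\cP(K)\to\Sp$ is the symmetric monoidal left adjoint extending the $J$-homomorphism. By base change for enriched presheaves \cite{BM} and by \cite[\S4.2]{HO}, we have
\begin{equation}\label{eq:tw}
\Tw(\cC)\simeq\cP(\overline\cC)\otimes_{\cP(K)}\Sp .
\end{equation}
This $\infty$-category is compactly generated by the $h_b$, and $\map(h_b,h_c)\simeq\Th\mu(b,c)$. The right side of \eqref{eq:tw} is a composite of symmetric monoidal functors, and this is the monoidal structure that we use on $\Tw$. For $\cC=BG$ as in the first example, $\cP(\overline\cC)$ is generated over $\cP(K)$ by its unit, whose endomorphism algebra is $\xi$. Hence $\Tw(BG)\simeq\Mod_{M\xi}$ as symmetric monoidal $\infty$-categories.

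\section{Structured Flow Forests}

In this section we define the simplices from which the $\infty$-operad of flow categories is built. They generalize the flow simplices of \cite{AB,HO}. The passage from chains of finite sets to forests is the one used to compare Lurie's operads with dendroidal sets \cite{HM}.

\subsection{Forests and labels}

A \emph{forest} $F$ of length $n$ is a chain $I_0\rightharpoonup\dots\rightharpoonup I_n$ of partially defined surjections of finite sets. The elements of $I_k$ are the \emph{edges of level $k$}. An edge lies \emph{above} itself and above each of its iterated images.

A \emph{face} is a set $\tau$ of edges with a lowest element, its \emph{root}, such that each edge of level $0$ above the root lies above a maximal element of $\tau$. The maximal elements are the \emph{leaves}. The elements which are neither leaves nor the root form the set $\tau^\circ$ of \emph{inner edges}. The faces without inner edges are the operations of the colored operad $\Omega(F)$ freely generated by $F$.

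By surjectivity, the faces of $d_jF$ are exactly the faces of $F$ which miss level $j$. This would fail if we allowed nullary operations, and for that reason we will add the unit afterwards.

Suppose that each edge $e$ carries a set $P_e$ of objects. A \emph{type} $(\vec p;q;\lambda)$ consists of an operation of $\Omega(F)$, an object $p_\ell\in P_\ell$ at each leaf, an object $q$ at the root, and an energy $\lambda\in\Gamma_+$. Types compose by grafting, with the energies added. A \emph{label} is a type together with a face $\tau$ having the same leaves and root. A label has two kinds of \emph{degeneration}.
\begin{enumerate}
\item A \emph{contraction} removes an inner edge from $\tau$. It has one \emph{piece}, the resulting label.
\item A \emph{break} cuts $\tau$ at any edge $e\in\tau$, chooses an object of $P_e$, and divides $\lambda$ between the parts above and below $e$. These two labels are its pieces.
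\end{enumerate}
If $e$ is a leaf or the root, then one piece of the break lies on the face $\{e\}$. Degenerations can be iterated by applying them to pieces.

\begin{definition}
A set of types is \emph{proper} if, for all $\vec p$ and $\lambda$, it has only finitely many elements with inputs $\vec p$ and energy at most $\lambda$. A \emph{support} is a proper set of types which is closed under composition and contains no identity type $(p;p;0)$.
\end{definition}

\begin{lem}\label{lem:support}
\begin{enumerate}
\item A proper set of types generates a support, provided that its types on each single edge form a support.
\item An element of a support has only finitely many factorizations within that support.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), consecutive factors on a single edge can be merged, so the number of factors needed is bounded in terms of $F$. Properness follows by choosing the factors one at a time, starting at the leaves. In (2), record each break by its edge, its object and the total energy above it. By properness only finitely many records occur. Distinct breaks of one factorization have distinct records, since identity types are excluded.
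\end{proof}

The \emph{height} of a type in a support is the largest number of factors in a factorization. The pieces of a break have smaller height than the label that was broken.

\subsection{Flow forests}

\begin{definition}\label{def:forest}
A \emph{flow forest} $\bX$ on $F$ consists of sets $P_e$, a compact manifold with corners $\bX_x$ for each label $x$, and, for each degeneration of $x$, an embedding into $\bX_x$ of the product of the manifolds of its pieces. We require the following.
\begin{enumerate}
\item The embeddings identify the disjoint union of these products with the disjoint union of the boundary hypersurfaces of $\bX_x$.
\item The two orders of performing a twofold degeneration give the same map.
\item (Gromov compactness.) The types of the nonempty manifolds form a proper set.
\end{enumerate}
We call $\bX$ \emph{locally finite} if for each $\vec p$ only finitely many manifolds with inputs $\vec p$ are nonempty.
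\end{definition}

Components of $\bX_x$ may have different dimensions. The nonempty types form a support: a manifold of type $(p;p;0)$ contains its own square in its boundary, and so is empty for dimension reasons. By the proof of Lemma~\ref{lem:support}, the iterated degenerations make $\bX_x$ an ad, indexed by the degenerations of $x$ within any support containing the nonempty types. A flow forest on a single edge is a \emph{flow category}. On a forest $I_0\to\{*\}$ it is a \emph{multimodule}, and a \emph{bimodule} if $I_0$ is a point.

Given a support, call a set of its labels \emph{closed} if it contains the pieces of all degenerations of its members within the support. Definition~\ref{def:forest} makes sense on a closed set of labels, and we then speak of a \emph{partial} flow forest. Labels outside the support carry the empty manifold.

\subsection{Structures}

For a label $x$ with face $\tau$ and output $q$, let $U_x$ be the set of edges of $F$ which lie above the root and strictly below a leaf. Put
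\[
\theta_x=T\bX_x\oplus\bR^{\{q\}}\oplus\bR^{U_x\setminus\tau}.
\]
Along a contraction of $e$, identify the inward normal with $\bR^{\{e\}}$. Along a break, identify it with the summand belonging to the output of the upper piece. Then $\theta_x$ restricts on each boundary face to the sum of the bundles $\theta$ of the pieces.

For a partial flow forest, let $\Pi\bX$ be the topological operad with colors $\coprod_eP_e$ which is generated by the spaces $\bX_x$, subject to the relations given by the boundary embeddings. For a flow forest, its non-identity operations are just the points of the manifolds whose face has all possible inner edges.

Let $\cV$ be the category of triples $(Y,\theta,U)$ consisting of a cell complex, a vector bundle on it, and a finite set. A morphism is an injection $U\to U'$ and a fiberwise isomorphism $\theta\oplus\bR^{U'\setminus U}\to\theta'$. The bundles $\theta_x$ glue, and make $\Pi\bX$ an operad in $\cV$. Subtraction in $K$ is an $\bE_\infty$-map which vanishes on the diagonal, so $\bR^U-\theta$ defines a symmetric monoidal functor $\cV\to\cS_{/K}$ (compare \cite[\S2.1]{HO}). Together with the energy, this gives a map of $\infty$-operads
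\[
\Pi\bX\to\Omega(F)\times\cB,\qquad\cB=BK\times B\Gamma_+ .
\]
It is natural for isomorphisms, for inclusions of partial flow forests, and for the inclusions $d_jF\to F$.

Let $\cO=\Cat_{/\cB}$. Let $\cU\to\cO$ be the symmetric monoidal coCartesian fibration with fiber $\cC$ over $\cC\to\cB$. It has a tautological symmetric monoidal functor to $\cB$. We write $\cO^\otimes_\nun$ for the restriction of $\cO^\otimes$ to surjections of finite pointed sets. By the Segal condition, an $n$-simplex of $N\cO^\otimes_\nun$ is a forest $F$ with a map of $\infty$-operads $\sigma\colon\Omega(F)\to\cO$.

\begin{definition}
A \emph{structure} on $\bX$ over $\sigma$ is a lift of $\Pi\bX\to\cO\times\cB$ to $\cU$.
\end{definition}

A structure assigns to each $p\in P_e$ an object of $\overline{\sigma(e)}$. Given these objects and a label $x$, let $\mu_x\in\cS_{/K}$ be the space of operations of $\cU$ between the corresponding objects which lie over the operation specified by $\sigma$ and have the energy of $x$.

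\begin{lem}\label{lem:cells}
Extending a structure over one further label $x$ is the same as extending the given map $(\partial\bX_x,\bR^{U_x}-\theta_x)\to\mu_x$ in $\cS_{/K}$ over $\bX_x$. A structure on a union of partial flow forests is the same as a compatible family of structures on these and their intersections.
\end{lem}

\begin{proof}
Let $C[Y]$ be the free operad on a space $Y$ of operations with distinct colors as inputs and output. The relations for $x$ identify $\partial\bX_x$ with a family of composites of earlier generators, and impose nothing else. So adjoining $x$ is a pushout along $C[\partial\bX_x]\to C[\bX_x]$. Ordering labels by height and then by number of edges exhibits $\Pi\bX$ as a cell complex, with partial flow forests as subcomplexes. These maps are cofibrations in the topological version of the model structure of \cite{CM}, which presents $\infty$-operads \cite{CM,HM}. Hence the pushouts and unions are homotopy colimits.
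\end{proof}

\subsection{The semi-simplicial space}

Structured flow forests, with isomorphisms and restriction to the forests $d_jF$, form a semi-simplicial space $X\to N\cO^\otimes_\nun$. We write $X(\cC)$ for its fiber over $\cC\in\cO$. There the forests are linear, and a structure is a functor $\Pi\bX\to\cC$ over $\cB$.

The locally finite flow forests form a subspace. It does not depend on the energy functors, because a compact structured manifold decomposes uniquely according to energy. Its fiber over $\cC$ consists of the flow simplices of \cite[\S3.2]{HO}, with their auxiliary partial order on objects forgotten; see Remark~\ref{rem:order}.

\section{The $\infty$-operad of structured flow categories}\label{sec:operad}

In this section we construct $\hFlow$ as a lax symmetric monoidal functor and show that its values are stable. Every argument applies equally to locally finite flow forests, with the energy bound dropped from the definition of properness. This gives the functor $\Flow$ and a monoidal transformation $\Flow\to\hFlow$.

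\subsection{Horn fillers}

\begin{lem}\label{lem:pair}
Let $\bX$ be a structured partial flow forest, and let $x,y$ be two further labels in its support. Suppose that $x$ has a degeneration $s_0$ of one of the following forms.
\begin{enumerate}
\item It is a contraction with piece $y$.
\item It is a break whose pieces are $y$ and a label carrying a single point, and composition with this point is an equivalence of spaces $\mu_y\to\mu_x$.
\end{enumerate}
If $\bX$ is defined on the pieces of all other degenerations of $x$, then it extends, with its structure, over $y$ and $x$.
\end{lem}

\begin{proof}
Every iterated degeneration other than $s_0$ refines a degeneration different from $s_0$. So these provide the input of Lemma~\ref{lem:fill}, and we set $\bX_x=M_\emptyset$ and $\bX_y=M_{s_0}$. The given structure is a map $Y\to\mu_x$ in $\cS_{/K}$. The retraction extends it over $\bX_x$. Its restriction to $\bX_y$ lifts uniquely to $\mu_y$, relative to $\partial\bX_y\subset Y$. Now apply Lemma~\ref{lem:cells} twice.
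\end{proof}

Consider an edge of $X$, with forest $I_0\rightharpoonup I_1$ and flow categories $\bX_e$. For $c\in I_1$, let $\ell$ range over the preimages of $c$. Let $D_c$ be the set of triples $(\vec p;\vec q;\sum\lambda_\ell)$ in which each $(p_\ell;q_\ell;\lambda_\ell)$ is a nonempty type of $\bX_\ell$ or an identity type, and not all are identities. This is a support on the set of objects $\prod_\ell P_\ell$.

\begin{definition}
The edge is \emph{unipotent} if the following hold for each $c\in I_1$, under some identification $P_c=\prod_\ell P_\ell$.
\begin{enumerate}
\item For each \emph{diagonal} type $(\vec p;\vec p;0)$, the multimodule is a point, and its structure is a coCartesian operation of $\cU\to\cO$.
\item All other nonempty types of the multimodule, and all nonempty types of $\bX_c$, lie in $D_c$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:horns}
A lifting problem for $\Lambda^n_i\subset\Delta^n$ against $X\to N\cO^\otimes_\nun$ has a solution in each of the following cases.
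\begin{enumerate}
\item $0<i<n$. Here the solution may be prescribed in advance on a set of types whose labels form a closed set.
\item $i=0$, $n\ge2$, and the first edge is unipotent.
\item $i=0$ and $n=1$. Here the solution can be chosen unipotent.
\item $i=n\ge2$, and the last edge is unipotent and lies over an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cells}, a horn is a structured partial flow forest. The missing labels are those whose face meets every level $j\ne i$. In each case we choose a support, divide the missing labels into pairs $(y,x)$, and order the pairs so that Lemma~\ref{lem:pair} applies inductively.

(1) Take the support generated by the nonempty types already given. Fix an order on $I_0$. For a missing face, let $e$ be the edge of level $i$ below its first leaf of level $0$. Pair the labels which differ only in whether they contain $e$, and let $x$ be the one that does. Order the pairs lexicographically by the height of $x$ and its number of edges. A break lowers the height. Contracting an edge other than $e$ gives a label of the horn, or the larger member of a pair with fewer edges. Both members of a pair have the same type, so prescribed types can be skipped.

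(2) For a type whose root has positive level, define its \emph{shadow} by regarding its inputs of level $0$ as objects of level $1$, using $P_c=\prod_\ell P_\ell$. The shadow is a type of $d_0F$. Let $\mathsf S'$ be generated by the $D_c$ and by the shadows of the nonempty types of the horn whose root has level at least $2$. It is a support by Lemma~\ref{lem:support}. Our support consists of the nonempty types of level $0$, the diagonal types, and all types with shadow in $\mathsf S'$.

Fix an order on $I_1$, and let $c$ be the first edge of level $1$ in a missing face. Either $c$ is a leaf, or all its preimages are leaves. Pair a label $y$ of the first kind with the label $x$ obtained by adjoining these preimages, keeping the same shadow. Let $s_0$ be the break of $x$ at $c$ whose upper piece is diagonal. It has the form (2) of Lemma~\ref{lem:pair}, because that piece is a coCartesian operation.

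Order the pairs lexicographically by three numbers: the height of the shadow, the number of edges of positive level, and the number of edges of $x$ of level $0$. Consider a missing piece of a degeneration of $x$ other than $s_0$. If the degeneration is a break with no diagonal piece, the first number drops. If it is a contraction, the first is unchanged and the second drops. If it is a break with a diagonal piece at some $c'\neq c$, the first two are unchanged and the third drops.

(3) Set $P_c=\prod_\ell P_\ell$, and put a point at each diagonal type. Give the new objects and these points a structure by choosing coCartesian operations in $\cU$. These have energy $0$, and the trivialization of the new object in $BK$ is determined by requiring the operation to lie over the prescribed point of $K$. Now run the induction in (2), with $\mathsf S'=\bigcup_cD_c$.

(4) Define shadows by identifying level $n$ with level $n-1$. Let $\mathsf S'$ be generated by the shadows of the nonempty types of the horn, omitting the diagonal types of the last edge. Our support consists of these diagonal types and all types with shadow in $\mathsf S'$. Pair a missing label $y$ with root of level $n-1$ with the label $x$ obtained by adjoining the edge below that root, keeping the same shadow. Let $s_0$ be the break whose lower piece is diagonal. Its point is now an equivalence in $\cU$. Order the pairs by the height of the shadow and the number of edges of $x$. Every other break lowers the first number, and every contraction with a missing piece lowers the second.
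\end{proof}

\subsection{Products and units}

\begin{prop}\label{prop:operad}
The map $X\to N\cO^\otimes_\nun$ presents a coCartesian fibration of $\infty$-operads, in which the unipotent edges are coCartesian.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:horns}, $X$ has inner horn fillers, and unipotent edges over identities are equivalences. We construct idempotents by a standard argument (compare \cite{Ste}). Choose a unipotent edge $u$ out of a given vertex, over the identity. Fill the horn $\Lambda^2_2$ both of whose edges are $u$, obtaining a $2$-simplex $\rho$ with third edge $e$. At each type $(p;p;0)$ from level $0$ to level $2$, the input of Lemma~\ref{lem:fill} is a single point, and we fill it by an interval. With the support chosen in (4), this makes $e$ unipotent. Filling the horn $\Lambda^3_3$ whose three faces are $\rho$ shows that $e$ is idempotent.

By Theorem~\ref{thm:old}, $X$ presents an $\infty$-category over $\cO^\otimes_\nun$. Unipotent edges are coCartesian by Proposition~\ref{prop:horns}(2), and there are enough of them by (3). The fiber of $X$ over $(\cC_1,\dots,\cC_k)$ is $\prod_jX(\cC_j)$. Over the inert morphism to $\cC_j$, discarding all but the $j$th tree is a semi-simplicial map to $X(\cC_j)$. It restricts to the projection on the source and the identity on the target, and it sends unipotent edges to equivalences. So inert transport is projection, which gives the Segal condition.
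\end{proof}

We write $\hFlow(\cC)$ for the fiber over $\cC$. By construction, $\bX\otimes\bY$ corepresents multimodules, and its objects are pairs of objects.

\begin{rem}
The functoriality of $\hFlow$ in $\cC$ agrees with composition of structures. Indeed, transport in $\cU$ gives compatible maps $X(\cC)\times N(\cO_{\cC/})\to X$, which send unipotent edges of $X(\cC)$ to unipotent edges. The description of unstraightening as a coend \cite{GHN} assembles them into a map of coCartesian fibrations which is the identity on fibers.
\end{rem}

\begin{prop}\label{prop:unit}
The functor $\hFlow$ is lax symmetric monoidal, with unit the framed flow category $\one=\one_0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:operad}, $\hFlow$ is a nonunital commutative algebra for Day convolution on functors from $\cO$ to large $\infty$-categories. We use \cite[Corollary 5.4.4.7]{HA}: a nonunital commutative algebra with a quasi-unit is unital in a unique way, and so is a map preserving quasi-units. We must show that the natural transformation $m=\one\otimes-$ is homotopic to the identity. Since $\one\otimes\one\simeq\one$, we have $m^2\simeq m$. So it suffices to show that $m$ is an equivalence on each $\hFlow(\cC)$.

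A simplex $(\one,\bX)\to\bY_0\to\dots\to\bY_n$ is the same as a simplex $\bX\to\bY_0\to\dots\to\bY_n$. This gives $\Map(m\bX,-)\simeq\Map(\bX,-)$. Now let $\bH$ be a $2$-simplex $\bX\to\bX'\to\bY$. It determines a $2$-simplex $(\one,\bX)\to(\one,\bX')\to\bY$: place the identity point on the new strand, and multiply the manifolds of $\bH$ by $[0,1]$ whenever the middle edge of that strand is inner. The structure is constant along the interval. Thus $m\bX\simeq\bX$ naturally on the homotopy category. We show in Proposition~\ref{prop:stable}, without using units, that $m$ is an exact functor of stable $\infty$-categories. Hence it is an equivalence.
\end{proof}

\subsection{Stability and generation}

The empty flow category is a zero object, since both of its slices in $X(\cC)$ are $X(\cC)$. A bimodule is therefore null exactly when it has a \emph{null-bordism}, that is, when it is the long edge of a $2$-simplex with empty middle vertex.

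Let $\bX$ be a flow category with objects $P$. A subset $Q\subset P$ is a \emph{filter} if every nonempty manifold with input in $Q$ has output in $Q$. Then $\bX$ restricts to flow categories $\bX_Q$ and $\bX_{P\setminus Q}$.

\begin{lem}\label{lem:colims}
\begin{enumerate}
\item A filter gives a cofiber sequence $\bX_Q\to\bX\to\bX_{P\setminus Q}$.
\item Disjoint unions are coproducts.
\item If $P$ is an increasing union of filters $Q_k$, then $\bX\simeq\colim_k\bX_{Q_k}$.
\end{enumerate}
These colimits are preserved by transport $\phi_!(-,\vec\bV)$ along any operation $\phi$ of $\cO$, with the other inputs fixed.
\end{lem}

\begin{proof}
Write $S(\bX)$ for the slice of $X$ under the tuple $(\bX,\vec\bV)$. Restriction $S(\bX)\to S(\bX_Q)$ is a left fibration, by the relative form of Proposition~\ref{prop:horns}(1). Extension by empty manifolds gives maps $S(\emptyset)\to S(\bX_Q)$ and $S(\bX_{P\setminus Q})\to S(\bX)$. By inspection of the labels and Lemma~\ref{lem:cells},
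\[
S(\bX_{P\setminus Q})\simeq S(\bX)\times_{S(\bX_Q)}S(\emptyset),\qquad S(\bX)\simeq\lim_kS(\bX_{Q_k}),
\]
and $S(\coprod_j\bX_j)$ is the wide pullback of the $S(\bX_j)$ over $S(\emptyset)$. By Lemma~\ref{lem:fib} these limits present limits of slice $\infty$-categories.

By the Yoneda lemma, the diagrams come from diagrams of tuples. Restricting to the fiber, where the slice is a product, shows that the latter are constant at $\vec\bV$ and are independent of $\vec\bV$ in the first entry. Restricting over $\phi$ shows that $\Map(\phi_!(-,\vec\bV),\bY)$ takes them to limit diagrams. The case $\phi=\mathrm{id}$ gives (1)--(3).
\end{proof}

The map $\bX_Q\to\bX$ is represented by restricting the idempotent of Proposition~\ref{prop:operad} to inputs in $Q$. By the choice of supports, this restriction is an idempotent equivalence of $\bX_Q$ extended by empty manifolds. So the induced map $X(\cC)_{/\bX_Q}\to X(\cC)_{/\bX}$ is also extension by empty manifolds.

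We next recall the cone construction of \cite{AB} and \cite[\S3.7]{HO}. Let $s\bX$ be obtained from $\bX$ by acting with $\bR\in K$ on all objects. For a bimodule $\bB\colon\bX\to\bY$, the manifolds of $\bX$, $\bB$ and $\bY$ form a flow category $c(\bB)$ on the disjoint union of the objects. It contains $\bY$ as a filter, with complement $s\bX$. Conversely, every flow category with a filter arises in this way.

\begin{lem}\label{lem:cone}
The inclusion $\bY\to c(\bB)$ is a cofiber of $\bB$, and $s^{-1}c(\bB)$ is a fiber of $\bB$.
\end{lem}

\begin{proof}
Consider a simplex $\bH$ with first edge $\bB$, such that in $d_1\bH$ all manifolds from $\bX$ to later vertices are empty. Merging levels $0$ and $1$ gives a simplex with first vertex $c(\bB)$, and this process is reversible. It does not change $\Pi\bH$. It removes the edge $1$ from the sets $U_x$, so it changes the map to $BK$ by a functor pulled back from $\bR\colon[1]\to BK$. That functor has a unique nullhomotopy which is constant at $1$. This identifies the two spaces of structures, and shifts the objects of $\bX$ by $\bR$. We obtain
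\begin{equation}\label{eq:cone}
X(\cC)_{c(\bB)/}\simeq X(\cC)_{\bB/}\times_{X(\cC)_{\bX/}}X(\cC)_{\emptyset/},
\end{equation}
compatibly with restriction to $X(\cC)_{\bY/}$. By Lemma~\ref{lem:fib}, the right side presents the cocones on $0\leftarrow\bX\to\bY$. For fibers, merge the last two levels instead.
\end{proof}

\begin{prop}\label{prop:stable}
The $\infty$-categories $\hFlow(\cC)$ and $\Flow(\cC)$ are stable and cocomplete. Their products and pushforwards preserve colimits in each variable, and so does $\Flow(\cC)\to\hFlow(\cC)$. Moreover, $\Flow(\cC)$ is compactly generated by the $\one_b$ for $b\in\overline\cC$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cone}, $\Sigma\bX\simeq s\bX$, so $\Sigma$ is essentially surjective. A $2$-simplex $\bX\to\emptyset\to\bY$ with empty long edge defines a square, and can be read as a bimodule $s\bX\to\bY$ or as a bimodule $\bX\to s^{-1}\bY$. The square is a pushout when the first is an equivalence, and a pullback when the second is. If one is unipotent, so is the other. Hence $\bX\to\Omega\Sigma\bX$ is an equivalence, and $\Sigma$ is an autoequivalence.

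A pointed $\infty$-category $\cD$ with cofibers and invertible suspension is stable. Indeed, its Yoneda embedding lifts to a fully faithful functor to $\Fun(\cD,\Sp)^{\mathrm{op}}$, whose image is closed under shifts and cofibers. Cocompleteness follows from Lemma~\ref{lem:colims}(2). Every morphism is now the cofiber map of some bimodule, and so is equivalent to the inclusion of a filter. The preservation statements therefore follow from Lemma~\ref{lem:colims}.

In the locally finite case, a bimodule from $\one_b$ to a disjoint union involves only finitely many summands, and so does a null-bordism of it. Hence $\one_b$ is compact. For a locally finite $\bX$, let $Q_k$ be the set of objects from which all chains of nonempty manifolds have length at most $k$. These filters exhaust $P$, and each $\bX_{Q_k\setminus Q_{k-1}}$ is a disjoint union of objects $\one_b$. So the $\one_b$ generate under colimits.
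\end{proof}

\begin{rem}\label{rem:order}
Forgetting the partial order gives a functor from the $\infty$-category constructed in \cite{HO} to $\Flow(\cC)$. It preserves cones and disjoint unions, and it is the identity on the full subcategory of the compact generators $\one_b$. So it is an equivalence.
\end{rem}

\section{The Multiplicative Comparison}

In this section we prove Theorem~\ref{thm:A}. All flow forests are locally finite, and all energies are zero.

\subsection{Cubes}

For a forest $F$, let $\bI_F$ be the following flow forest. It has one object at each edge. A face with a single edge carries the empty manifold, and any other face $\tau$ carries the cube $[0,1]^{\tau^\circ}$. Contraction of $e$ is the face $t_e=0$, and the break at $e$ is the face $t_e=1$. The operad $\Pi\bI_F$ is the Boardman--Vogt resolution of $\Omega(F)$. Its spaces of operations are contractible or empty, so $\Pi\bI_F\to\Omega(F)$ is an equivalence.

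\begin{lem}\label{lem:iota}
There is a monoidal natural transformation $\iota\colon\overline\cC\to\Flow(\cC)$ with $\iota(b)=\one_b$.
\end{lem}

\begin{proof}
For a label of $\bI_F$ with root $r$ and output $q$, define
\begin{equation}\label{eq:triv}
\theta_x\cong\bR^{U_x},\qquad\partial/\partial t_e\mapsto e,\quad q\mapsto-r,
\end{equation}
using the identity on $\bR^{U_x\setminus\tau}$. The inward normal is $\partial/\partial t_e$ at a contraction and $-\partial/\partial t_e$ at a break. So \eqref{eq:triv} is strictly compatible with all boundary maps, and is natural in $F$. It gives a nullhomotopy of $\Pi\bI_F\to BK$.

A structure on $\bI_F$ is therefore a map from $\Omega(F)$ to the fiber $\overline\cU$ of $\cU\to BK$. This defines a map $N\overline\cU^\otimes_\nun\to X$ over $N\cO^\otimes_\nun$. It takes coCartesian edges to unipotent edges, and the unit to $\one$. By \cite[Corollary 5.4.4.7]{HA} it induces the required transformation.
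\end{proof}

\subsection{The $J$-homomorphism}

For $\cC=*$ we obtain a symmetric monoidal functor $\iota\colon K\to\Flow(*)$. Let $u\colon\Sp\to\Flow(*)$ be the unique symmetric monoidal left adjoint.

\begin{prop}\label{prop:J}
There is an equivalence $\iota\simeq u\circ J$ of symmetric monoidal functors. The functor $u$ is an equivalence.
\end{prop}

The second statement recovers \cite[Proposition 1.10]{AB}. For the proof, let $\bfO$ be the topological category indexing orthogonal spectra \cite{MMSS}, with a zero object $*$ adjoined. Its other objects are finite-dimensional inner product spaces. The space $\bfO(V,W)$ is the Thom space of the bundle $\varphi^\perp$ over the manifold of isometric embeddings $\varphi\colon V\to W$. Composition is $(\psi,w)(\varphi,v)=(\psi\varphi,w+\psi v)$. Direct sum makes $\bfO$ symmetric monoidal, with $*$ absorbing.

\begin{lem}\label{lem:Phi}
Taking zero loci defines a symmetric monoidal functor $\Phi\colon\bfO\to\Flow(*)$ with $\Phi(*)=0$. Its restriction to isometric isomorphisms is the restriction of $\iota$ along $\coprod_kBO(k)\to K$.
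\end{lem}

\begin{proof}
A map of topological operads $\Pi\bI_F\to\bfO$ consists of objects $V_e$ and compatible maps
\[
f_\tau\colon[0,1]^{\tau^\circ}\to\bfO\bigl(\textstyle\bigoplus_\ell V_\ell,V_r\bigr).
\]
Call it \emph{transverse} if each $f_\tau$ is independent of $t_e$ near $t_e\in\{0,1\}$, is smooth near the preimage of the zero section, and is transverse to the zero section. Composites of such maps have the same properties. Forests with transverse maps form a semi-simplicial groupoid $Z$, with a map to $N\bfO^\otimes_\nun$.

This map is a trivial fibration. Indeed, the operad of the boundary of a simplex is a subcomplex of $\Pi\bI_F$. So a filler in the $\infty$-operad is represented by a strict extension of the given boundary. Proceeding one cube at a time, we deform it relative to that boundary, first to be collared and then to be transverse.

For a transverse map, put one object at each edge with $V_e\ne*$ and none at the others. Let $\bX_\tau$ be the preimage of the zero section under $f_\tau$. The vectors $w$ and $\psi v$ are orthogonal, so a composite lies in the zero section exactly when both factors do. Hence the face $t_e=1$ of $\bX_\tau$ is the product of the two zero loci, and it is empty if $V_e=*$. So $\bX$ is a flow forest.

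Along $\bX_\tau$, the vertical derivative of $f_\tau$ identifies the Euclidean normal bundle with $\varphi^\perp$. Combined with \eqref{eq:triv}, this gives
\[
\theta_x\oplus V_r\cong\bR^{U_x}\oplus\textstyle\bigoplus_\ell V_\ell .
\]
These isomorphisms are strictly compatible with contractions, because $f_\tau$ is collared. They are strictly compatible with breaks, because the vertical derivative of a composite is $dw+\psi\,dv$. They thus constitute a nullhomotopy of $\Pi\bX\to BK$ with components $V_e$, which is a structure over $\cC=*$. It is natural in $F$.

The resulting map $Z\to X$ takes coCartesian edges to unipotent edges and takes $0$ to $\one$. So it induces $\Phi$. If every $f_\tau$ takes values in isometric isomorphisms, then $\bX=\bI_F$, and the structure is the one used to define $\iota$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
Give $\Fun(\bfO,\Flow(*))$ the Day convolution. The functors vanishing at $*$ form a localization whose kernel consists of the constant functors. That kernel is a tensor ideal, since $*$ is absorbing. The unit of the localization is $V\mapsto u\Sigma^\infty\bfO(0,V)=u\Sigma^\infty S^V$. So this symmetric monoidal functor is the initial commutative algebra there, and we obtain a monoidal transformation
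\[
\alpha_V\colon u\Sigma^\infty S^V\to\Phi(V).
\]

A loop of degree one in $\bfO(0,\bR)=S^1$, crossing the origin once, defines a square in $\bfO$ with vertices $0,*,*,\bR$. The source of $\alpha$ sends it to a pushout. So does $\Phi$: the zero locus is a point, so the corresponding bimodule $s\one\to\one_\bR$ is unipotent. Since $\alpha_0$ is an equivalence, so is $\alpha_\bR$, and by monoidality so is every $\alpha_V$. Thus $\iota$ and $uJ$ agree monoidally on $\coprod_kBO(k)$. Both take values in invertible objects, so they agree on the group completion $K$.

An element of $\pi_k\Map(\one,\one_V)$ is represented by a $(k+1)$-simplex with vertices $\one,\emptyset,\dots,\emptyset,\one_V$ whose proper faces carry only empty manifolds. This is a closed framed manifold of dimension $k-\dim V$. It represents zero exactly when it is the only nonempty face of such a simplex of one dimension higher, that is, when it bounds. The map
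\[
\pi_kS^V\to\pi_k\Sigma^V\bS\to\pi_k\Sigma^V\End(\one)\cong\pi_k\Map(\one,\one_V)
\]
is induced by $\Phi$, so it takes the transverse preimage of the origin. By Pontrjagin's theorem it is an isomorphism in the stable range. Hence $\bS\to\End(\one)$ is an equivalence. Since $\one$ is a compact generator, $u$ is an equivalence.
\end{proof}

\subsection{The equivalence}

We use the following result, which concerns only flow categories with one object.

\begin{theorem}[{\cite[Theorem 0.0.6 and \S5.3]{HO}}]\label{thm:PT}
The full subcategory of $\Flow(\cC)$ on the objects $\one_b$ is equivalent, naturally in $\cC$, to the $\infty$-category with objects $b$ and mapping spaces $\Omega^\infty\Th\mu(b,c)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:stable}, $\iota$ extends to a monoidal transformation $\cP(\overline\cC)\to\Flow(\cC)$ of functors to presentable $\infty$-categories. A lax symmetric monoidal functor takes values in modules over its value at the unit. By Proposition~\ref{prop:J}, $u$ is a map of commutative $\cP(K)$-algebras. So we obtain a monoidal transformation
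\[
\Tw(\cC)=\cP(\overline\cC)\otimes_{\cP(K)}\Sp\xrightarrow{u}\cP(\overline\cC)\otimes_{\cP(K)}\Flow(*)\longrightarrow\Flow(\cC).
\]
It preserves colimits and sends the compact generators $h_b$ to the compact generators $\one_b$. It remains to see that $\Th\mu(b,c)\to\map(\one_b,\one_c)$ is an equivalence.

For $Y\in\cS_{/K}$, let $[1]_Y$ be the $\infty$-category over $BK$ with objects $0,1$ and with $Y$ as its space of non-identity morphisms. Let $\beta(Y)$ be the mapping spectrum between the two corresponding objects of $\Flow([1]_Y)$. For $Y=\mu(b,c)$, the map $[1]_Y\to\cC$ induces an equivalence $\beta(Y)\simeq\map(\one_b,\one_c)$, by Theorem~\ref{thm:PT} applied to all shifts of $c$. So it suffices to show that the natural map $\Th(Y)\to\beta(Y)$ is an equivalence.

By Theorem~\ref{thm:PT}, $\Omega^\infty\Sigma^n\beta\simeq\Omega^\infty\Sigma^n\Th$ as functors to spaces, for each $n$. Pullbacks and filtered colimits of spectra are detected by these spaces. So $\beta$ preserves the initial object, pushouts and filtered colimits, and hence all colimits. We may therefore take $Y$ to be a point. Then $[1]_Y$ maps to $*$ over $BK$, inducing an equivalence on the morphism object $Y$. This reduces us to the case $\cC=*$, where the comparison functor is the equivalence $u$.
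\end{proof}

\section{Flow Categories with Energy}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C}. We first treat flow categories whose energy comes from an action, and then descend along $\pi\colon\tC\to\cC$.

\subsection{Truncation}

Let $\cA$ be $\tC$ or $\tC_{\ge a}$. In a flow category over $\cA$, the objects of action at least $\lambda$ form a filter. This gives a cofiber sequence $\bX_{\ge\lambda}\to\bX\to\bX_{<\lambda}$. Every bimodule from a flow category over $\cA_{\ge\lambda}$ to one over $\cA_{<\lambda}$ is empty. So these two full subcategories form a semiorthogonal decomposition, and both are closed under colimits.

Discarding the objects of action at least $\lambda$ is a semi-simplicial map $t_\lambda\colon X(\cA)\to X(\cA_{<\lambda})$. It preserves unipotent edges, cones and disjoint unions. It kills the first subcategory and is the identity on the second, so it presents the quotient functor. Over $\cA_{<\lambda}$, Gromov compactness is the same as local finiteness. Hence
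\begin{equation}\label{eq:quot}
\Flow(\cA)/\Flow(\cA_{\ge\lambda})\xrightarrow{\ \simeq\ }\hFlow(\cA)/\hFlow(\cA_{\ge\lambda})\xrightarrow{\ \simeq\ }\Flow(\cA_{<\lambda}).
\end{equation}

\begin{prop}\label{prop:tower}
The functor $\hFlow(\cA)\to\lim_\lambda\Flow(\cA_{<\lambda})$ is an equivalence. In particular, $\hFlow(\cA)$ is presentable.
\end{prop}

\begin{proof}
A Gromov compact simplex is the same as a compatible family of locally finite truncations. So $X(\cA)=\lim X(\cA_{<\lambda})$ along any cofinal sequence of values of $\lambda$. By Lemma~\ref{lem:fib}, it suffices to show that each transition map $t=t_\lambda$ is a fibration. It is an inner fibration by the relative form of Proposition~\ref{prop:horns}(1).

Suppose we are given a vertex $\bX$ and an equivalence $w\colon\bY\to t\bX$. Write $\bX=c(\bB)$ with $\bB\colon s^{-1}t\bX\to\bX_{\ge\lambda}$. For an equivalence $v\colon s^{-1}\bY\to s^{-1}t\bX$, choose a bimodule $\bB'$ representing $\bB v$. Then $t\,c(\bB')=\bY$, and $v$ induces an equivalence of cofibers $c(\bB')\to\bX$. Truncation commutes with \eqref{eq:cone}. So it sends this equivalence to $\Sigma v$, under identifications $\Sigma s^{-1}\bY\simeq\bY$ and $\Sigma s^{-1}t\bX\simeq t\bX$ which do not depend on $v$. Since $\Sigma$ is an autoequivalence, we can choose $v$ with $\Sigma v\simeq w$.
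\end{proof}

\subsection{Unfolding}

For a flow category $\bY$ over $\cC$ with objects $P$, define $\pi^*\bY$ over $\tC$ as follows. Its objects are $P\times\Gamma$, and its manifold from $(p,a)$ to $(q,a')$ is $\bY(p;q;a'-a)$.

\begin{lem}\label{lem:adjoint}
The functor $\pi_!\colon\hFlow(\tC)\to\hFlow(\cC)$ has a right adjoint, given on objects by $\pi^*$. This adjoint preserves colimits, and the canonical map $\bigoplus_{g\in\Gamma}g\bV\to\pi^*\pi_!\bV$ is an equivalence. The same holds for $\Flow$, with the same counit.
\end{lem}

\begin{proof}
Let $p$ be an object of action $a$ in a flow category over $\tC$. A manifold from $p$ to $(q,a')$ is the same as a manifold from $p$ to $q$ of energy $a'-a$, and the corresponding objects $\mu_x$ agree. By Lemma~\ref{lem:cells} this gives
\[
X(\tC)_{/\pi^*\bY}\simeq X(\tC)\times_{X(\cC)}X(\cC)_{/\bY}.
\]
So $\pi^*\bY$ represents $\Map(\pi_!-,\bY)$, by Lemma~\ref{lem:fib}. The identification commutes with extension by empty manifolds. Since $\pi^*$ preserves disjoint unions, the right adjoint preserves coproducts, and being exact it preserves all colimits.

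Finally, $\pi^*\pi_!\bV$ is the disjoint union of the translates $g\bV$. On slices, the adjunct of $\pi_!g\bV=\pi_!\bV$ is extension by empty manifolds. So it is the inclusion of the summand $g\bV$.
\end{proof}

\begin{prop}\label{prop:conservative}
If $\pi^*\bY\simeq0$, then $\bY\simeq0$.
\end{prop}

\begin{proof}
We show that every bimodule $\bB\colon\bX\to\bY$ has a null-bordism. This consists of structured manifolds $\bW(p;q;\lambda)$, where $p$ ranges over the objects $P$ of $\bX$. We construct them for $\lambda<f(p)$, where $f\colon P\to\Gamma_+\cup\{\infty\}$ satisfies
\[
f(p)\le f(p')+\epsilon\quad\text{whenever }\bX(p;p';\epsilon)\ne\emptyset .
\]
This inequality makes the set of labels closed. We start from $f=0$.

\emph{Step 1.} Fix $p$ and $\gamma>f(p)$ in $\Gamma$, and suppose that $\gamma\le f(p')+\epsilon$ whenever $\bX(p;p';\epsilon)\ne\emptyset$. We claim that $f(p)$ can be raised to $\gamma$ by adding finitely many nonempty manifolds.

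Let $\bV\subset\pi^*\bX$ be the filter generated by $(p,0)$, and let $\bV'$ be the filter obtained by removing $(p,0)$. Put $\bY_0=(\pi^*\bY)_{<f(p)}$ and $\bY_1=(\pi^*\bY)_{<\gamma}$. Both are zero objects. Unfolding the manifolds already constructed gives null-bordisms $\bW$ of the unfolded bimodule on the pairs $(\bV',\bY_1)$ and $(\bV,\bY_0)$. These agree on $(\bV',\bY_0)$. What we need is exactly a common extension to $(\bV,\bY_1)$.

Choose any null-bordism $\bW'$ on $(\bV,\bY_1)$. Since $\bY_1$ is terminal, there is a $3$-simplex with vertices $\bV',\emptyset,\emptyset,\bY_1$ whose faces $d_1$ and $d_2$ are $\bW$ and the restriction of $\bW'$. Its truncation to $(\bV',\bY_0)$ extends to such a $3$-simplex on $(\bV,\bY_0)$. Indeed, Lemma~\ref{lem:fib} for the fibration $X(\tC)_{\bV/}\to X(\tC)_{\bV'/}$ reduces this to a lifting problem of $\infty$-categories, which is solvable because the last vertex is terminal.

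On $(\bV,\bY_1)$, consider the horn $\Lambda^3_1$ whose face $d_2$ is $\bW'$; its faces $d_0$ and $d_3$ involve no new manifolds. The two $3$-simplices above prescribe a filler on a closed set of labels. Extend it by Proposition~\ref{prop:horns}(1). The face $d_1$ is the required common extension.

\emph{Step 2.} For any $p$ and $\gamma$, finitely many applications of Step 1 achieve $f(p)\ge\gamma$. To see this, consider the objects $(p',a)$ with $a<\gamma$ in the filter generated by $(p,0)$. They form a finite poset. Go through it from the maximal elements down, raising $f(p')$ to $\gamma-a$ if it is smaller. If $\bX(p';p'';\epsilon)\ne\emptyset$, then either $(p'',a+\epsilon)$ has already been treated or $\gamma-a-\epsilon\le0$. In both cases $\gamma-a\le f(p'')+\epsilon$, so Step 1 applies.

\emph{Step 3.} Suppose that $f=\infty$ on a filter $Q\subset P$ and $f=0$ elsewhere, and let $p\notin Q$. The filter $Q'$ generated by $p$ is countable. Apply Step 2 successively to all pairs consisting of an object of $Q'$ and a term of a cofinal sequence in $\Gamma_+$. In the limit, $f=\infty$ on $Q\cup Q'$ and $f=0$ elsewhere. Each energy bound at each object is passed after finitely many steps, so Gromov compactness holds. Transfinite induction on $Q$ completes the proof.
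\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:conservative}, $\pi^*$ is monadic and its monad preserves colimits. Since $\hFlow(\tC)$ is presentable, so is $\hFlow(\cC)$.

The coinvariants $\hFlow(\tC)_{h\Gamma}$ in $\PrSt$ agree with the invariants. They are monadic over $\hFlow(\tC)$, with monad $\bigoplus_gg$. By Lemma~\ref{lem:adjoint} and \cite[Corollary 4.7.3.16]{HA}, the functor $\pi_!$ induces an equivalence
\begin{equation}\label{eq:descent}
\hFlow(\tC)_{h\Gamma}\simeq\hFlow(\cC).
\end{equation}

Next, $\hFlow(\tC)$ is the colimit in $\PrSt$ of its full subcategories $\hFlow(\tC_{\ge a})$ as $a\to-\infty$. Indeed, this colimit is the limit along the right adjoints $\bX\mapsto\bX_{\ge a}$. The functor from $\hFlow(\tC)$ to that limit has the left adjoint $(\bX_a)\mapsto\colim\bX_a$. The unit is an equivalence because the right adjoints preserve colimits, and the counit is an equivalence by Lemma~\ref{lem:colims}(3). Since $B\Gamma_+$ is the quotient of $(\Gamma,\le)$ by $\Gamma$, we conclude from \eqref{eq:descent} that $\pi_!$ induces
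\begin{equation}\label{eq:coinv}
\colim_{B\Gamma_+}\hFlow(\tC_{\ge0})\simeq\hFlow(\cC).
\end{equation}

It remains to keep track of products. The functor $\cC\mapsto\tC_{\ge0}$ is pullback followed by pushforward along the symmetric monoidal functor $(\Gamma_+,\le)\to B\Gamma_+$. So it is lax symmetric monoidal, and $\pi$ is a monoidal transformation. It sends $*$ to the discrete monoid $\Gamma_+$, which acts on $\tC_{\geq 0}$ by translation. Thus \eqref{eq:coinv} says that the monoidal transformation
\[
\hFlow(\tC_{\ge0})\otimes_{\hFlow(\Gamma_+)}\hFlow(*)\to\hFlow(\cC)
\]
is an equivalence.

Actions add under tensor products. Hence the subcategories of action at least $\lambda$ are ideals in the lax symmetric monoidal functors $\cC\mapsto\hFlow(\tC_{\ge0})$ and $\cC\mapsto\Flow(\tC_{\ge0})$. The quotients are therefore lax symmetric monoidal \cite[Proposition 2.2.1.9]{HA}, and so are their limits. The same construction with $\Tw$ defines the lax symmetric monoidal structure on $\cR$. We get monoidal transformations
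\[
\hFlow(\tC_{\ge0})\to\lim_\lambda\frac{\hFlow(\tC_{\ge0})}{\hFlow(\tC_{\ge\lambda})}
\leftarrow\lim_\lambda\frac{\Flow(\tC_{\ge0})}{\Flow(\tC_{\ge\lambda})}\leftarrow\cR(\cC).
\]
They are equivalences by Proposition~\ref{prop:tower}, by \eqref{eq:quot} and by Theorem~\ref{thm:A}, respectively.
\end{proof}

\subsection{Novikov parameters}

Let $L\colon\Tw(\cC)\simeq\Flow(\cC)\to\hFlow(\cC)$ be the comparison functor. It is monoidal, and its right adjoint is the Floer homotopy type. The next two propositions prove Theorem~\ref{thm:C}.

\begin{prop}
If $E$ is a coCartesian fibration, then the right adjoint of $L$ is fully faithful, with image the complete twisted presheaves.
\end{prop}

\begin{proof}
For $\gamma>0$, put $k_{b,\gamma}=\fib(T^\gamma\colon h_b\to h_{\gamma b})$. For any $a\in\Gamma$, this is the pushforward of
\[
\tilde k=\fib\bigl(\one_{(b,a)}\to\one_{(\gamma b,a+\gamma)}\bigr).
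\]
Precomposition with $T^\gamma$ identifies $\mu(\gamma b,c)$ with the part of $\mu(b,c)$ of energy at least $\gamma$. So $\map(\tilde k,-)$ vanishes on the generators of action at least $a+\gamma$. By compactness it vanishes on $\Flow(\tC_{\ge a+\gamma})$, and by Proposition~\ref{prop:tower} it vanishes on $\hFlow(\tC_{\ge a+\gamma})$. Therefore
\begin{equation}\label{eq:koszul}
\map(Lk_{b,\gamma},\bY)\simeq\map\bigl(\tilde k,(\pi^*\bY)_{<a+\gamma}\bigr)\simeq\map\bigl(\one_{(b,a)},(\pi^*\bY)_{<a+\gamma}\bigr).
\end{equation}

The right side preserves colimits in $\bY$, so the $Lk_{b,\gamma}$ are compact. If it vanishes for all $b$, $\gamma$ and $a$, then every truncation of $\pi^*\bY$ is zero. Then $\bY\simeq0$ by Propositions~\ref{prop:tower} and~\ref{prop:conservative}. So the $Lk_{b,\gamma}$ generate. The same computation applies in $\Flow(\cC)$, compatibly with $L$. It shows that $\map(k_{b,\gamma},M)\to\map(Lk_{b,\gamma},LM)$ is an equivalence for all $M$.

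Let $\cK$ be the localizing subcategory generated by the $k_{b,\gamma}$. We have shown that $L$ restricts to an equivalence on $\cK$, and that its kernel is the right orthogonal $\cK^\perp$. So $L$ is the quotient by $\cK^\perp$, and its right adjoint is fully faithful with image $\cK^{\perp\perp}$.

The objects of $\cK^\perp$ are those on which every $T^\gamma$ acts invertibly. The spectrum $\map(k_{c,\epsilon},h_b)$ is the quotient of $\Th\mu(c,b)$ by its summand of energy at least $\epsilon$. Postcomposition with $T^\epsilon$ is zero on its homotopy groups. Hence $\colim_\gamma h_{\gamma b}$ lies in $\cK^\perp$. These colimits generate $\cK^\perp$, because they corepresent $M\mapsto\lim_\gamma M(\gamma b)$, which equals $M(b)$ on $\cK^\perp$. So $\cK^{\perp\perp}$ consists of the complete objects.
\end{proof}

Our last result rests on a periodic resolution over a cusp, of the kind studied in \cite{Eis}. The phenomenon is analogous to the difference between derived categories of the first and second kind \cite{Pos}.

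\begin{prop}
Let $\Gamma=\bZ$ and $H=\{0,2,3,4,\dots\}$. Let $\cC=BH$, with trivial $\mu$ and with the inclusion as energy. There is a nonzero object $\bY\in\hFlow(\cC)$ with $\map(\one,\bY)\simeq0$.
\end{prop}

\begin{proof}
Let $R=\bZ[T^2,T^3]$. Consider the complex $M$ of free $R$-modules with generators $x_n,y_n$ in degree $-n$ for $n\in\bZ$, and with differential
\[
d(fx_n+gy_n)=(f-Tg)(T^3x_{n+1}+T^2y_{n+1}).
\]
Give $x_n$ the action $3n$ and $y_n$ the action $3n-1$. Then $M$ is a complex of presheaves on $\tC$ whose terms are sums of objects $\bZ\otimes h_a$. Let $M_{<\lambda}$ be its quotient by the generators of action at least $\lambda$. This vanishes in actions at least $\lambda$, and the kernel of $M_{<\lambda+1}\to M_{<\lambda}$ is zero or a shift of $\bZ\otimes h_\lambda$.

By Theorem~\ref{thm:A} and Proposition~\ref{prop:tower}, the $M_{<\lambda}$ are the truncations of an object $\bV\in\hFlow(\tC)$. It is nonzero, because $M_{<1}\to M_{<0}$ has fiber $\bZ\otimes h_0$. Put $\bY=\pi_!\bV$. It is nonzero because $\bV$ is a summand of $\pi^*\bY$.

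By Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:tower},
\[
\map(\one,\bY)\simeq\lim_\lambda\bigoplus_{g\in\bZ}\map\bigl(h_0,(gM)_{<\lambda}\bigr)\simeq\lim_\lambda M\otimes_RR/(T^j: j\in H,\ j\ge\lambda).
\]
This is the complex $M\otimes_R\widehat R$, where $\widehat R=\bZ[[T^2,T^3]]$. Its cycles are the elements $g(Tx_n+y_n)$ with $g$ and $Tg$ in $\widehat R$, that is, with $g\in T^2\bZ[[T]]$. Its boundaries are the same elements, since $\widehat R+T\widehat R=\bZ[[T]]$. So it is acyclic.
\end{proof}

\end{document}
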